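\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fractional Logarithm at the Hard Edge]
{Laws of Fractional Logarithm at the Hard Edge of Nested Sample Covariance Matrices}
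\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost-sure behavior of the least singular value $s_n$ of
the $M_n\times n$ northwest corners of one infinite array of i.i.d.\ real or
complex entries. The entries are centered and isotropic with unit variance,
and no higher moment is assumed. Put $d_n=M_n-n+1\ge1$. The cluster set of
$s_n/(\sqrt{M_n}-\sqrt{n-1})$ is an explicit interval. Its upper endpoint
depends on the limit of $d_n/\sqrt{\log n}$ and its lower endpoint on the
limit of $d_n/\log n$. For nondecreasing $d_n$, the ratio tends to one almost
surely if and only if $d_n/\log n\to\infty$, which gives the exact range of
the Bai--Yin law. For square corners the limsup of $\sqrt{n/\log n}\,s_n$ is
$\sqrt2$ in the real case and $1$ in the complex case, and the lower envelope
obeys a Khinchin-type series test. The proof reduces $s_n$ to a small matrix
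built from the most recent columns. Conditionally on the earlier columns, its
least singular value is compared with the Gaussian law in both tails, with an
additive error smaller than every power of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the smallest eigenvalue of sample covariance matrices
that are cut from a single infinite array. We ask for its almost-sure upper
and lower envelopes as the corner grows, for shapes ranging from square to
arbitrarily tall.

For the largest eigenvalue the corresponding theory starts with the law of
fractional logarithm of Paquette and Zeitouni for GUE minors \cite{PZ17},
completed by Baslingker, Basu, Bhattacharjee, and Krishnapur \cite{BBBK}. It
was extended to Wigner minors by Bao, Cipolloni, Erd\H os, Henheik, and
Kolupaiev \cite{BCEHK} and to Gaussian $\beta$ corners by Bao and Xu
\cite{BX26}. Yang \cite{Yan26} proved the law, with its cluster sets, for
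nested complex sample covariance matrices with a positive limiting aspect
ratio. These results concern a soft edge and entries with moments of all
orders.

At the lower edge, Bai and Yin \cite{BY93} showed that the least singular
value of an $m\times n$ corner is almost surely $(1+o(1))(\sqrt m-\sqrt n)$
when $m/n$ has a limit larger than one and the fourth moment is finite.
Tikhomirov \cite{Tik15} reduced the assumption to a finite variance. When
$m/n\to1$ these theorems only say that the least singular value is
$o(\sqrt n)$, and the sharper results are distributional. The order of
magnitude $\sqrt m-\sqrt{n-1}$ comes from the work of Rudelson and Vershynin
\cite{RV08,RV09}; see \cite{RT18,Tat18,Liv21} for heavy-tailed entries. The
Gaussian limit laws are found in \cite{Ede88,RR09,LVX26}, and the Gaussian
hard-edge field in \cite{BHW}. Tao and Vu \cite{TV10} proved hard-edge
universality under a high moment assumption, with error $n^{-c}$ for a small
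$c$. Sah, Sahasrabudhe, and Sawhney \cite{SSS} obtained the lower tail of real
subgaussian square matrices down to exponentially small scales. An almost-sure
law needs both tails at probabilities of order $1/n$, for a growing difference
$m-n$, together with control of the dependence between sizes. We obtain all
of this from two moments.

The answer can be predicted from two rate functions,
\begin{align*}
 J(u)&=\arccosh(1/u)-\sqrt{1-u^2},&&0<u\le1,\\
 K(v)&=\int_1^v\frac{(r-1)^2}{4r}\dd r
      =\frac{v^2}8-\frac v2+\frac{\log v}4+\frac38,&&v\ge1.
\end{align*}
Let $d=m-n+1$, and let $\beta=1$ or $2$ for real or complex entries. Near the
square shape, the least singular value falls to a fraction $u$ of its typical
size with probability about $e^{-\beta dJ(u)}$. It rises to a multiple $v$
with probability about $e^{-\beta d^2K(v)}$. The hard edge is renewed after
very few new columns, so a dyadic range of sizes contains $n^{1-o(1)}$
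effectively independent trials, compared with $n^{1/3}$ in \cite{Yan26}.
Equating the two exponents with $\log n$ gives two different transitions, at
$d\asymp\log n$ and at $d\asymp\sqrt{\log n}$.

\subsection*{Main theorems}

Let $\F=\R$ and $\beta=1$, or $\F=\mathbb C$ and $\beta=2$. Throughout,
$(x_{ij})_{i,j\ge1}$ are independent copies of an $\F$-valued variable $x$
with
\begin{equation}\label{eq:assumption}
 \E x=0,\qquad \E|x|^2=1,\qquad\text{and}\qquad \E x^2=0\ \text{ if }\beta=2.
\end{equation}
For $m\ge n$ let $X^{m,n}=(x_{ij})_{i\le m,\,j\le n}$. For an $m\times n$
matrix $X$ put
\[
 s(X)=\min_{|v|=1}|Xv|,\qquad \rho(X)=\frac{s(X)}{\sqrt m-\sqrt{n-1}}.
\]
Thus $s(X)^2/m$ is the smallest eigenvalue of the sample covariance matrix
$X^*X/m$. Let $M_n\ge n$ be integers, not necessarily monotone, and write
\[
 d_n=M_n-n+1,\qquad s_n=s(X^{M_n,n}),\qquad \rho_n=\rho(X^{M_n,n}).
\]
For $a,b\in(0,\infty)$ define $u_a<1<v_b$ by
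\[
 \beta aJ(u_a)=1,\qquad \beta b^2K(v_b)=1,
\]
and set $u_0=0$, $v_0=\infty$, and $u_\infty=v_\infty=1$.

\begin{thm}[Cluster sets and laws of fractional logarithm]\label{thm:main}
Assume \eqref{eq:assumption}, and take closures in $[0,\infty]$.
\begin{enumerate}
\item[(a)] If $d_n/\log n\to a$ and $d_n/\sqrt{\log n}\to b$, where
$a,b\in[0,\infty]$, then almost surely
\[
 \bigcap_{N\ge2}\cl\{\rho_n\mid n\ge N\}=[u_a,v_b].
\]
\item[(b)] If $d_n=o(\sqrt{\log n})$, then almost surely
\[
 \bigcap_{N\ge2}\cl\Big\{\frac{\sqrt n\,s_n}{(\log n)^{1/2}}\Bigm| n\ge N\Big\}
 =\big[0,\sqrt{2/\beta}\,\big].
\]
\item[(c)] If $d_n=o(\log n)$, then almost surely
\[
 \liminf_{n\to\infty}\frac{d_n\log\rho_n}{\log n}=-\frac1\beta.
\]
\item[(d)] If $(d_n)$ is bounded and $t_n\in(0,1]$ is any sequence, then
\[
 \Prob(\rho_n\le t_n\text{ infinitely often})=
 \begin{cases}0,&\sum_n t_n^{\beta d_n}<\infty,\\
 1,&\sum_n t_n^{\beta d_n}=\infty.\end{cases}
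\]
\end{enumerate}
\end{thm}

For example, the square corners of an infinite array of random signs satisfy
$\limsup\sqrt{n/\log n}\,s_n=\sqrt2$. They have
$s_n\le n^{-3/2}(\log n)^{-p}$ infinitely often exactly when $p\le1$.

The second theorem treats all rectangles on one event of probability one.

\begin{thm}[Exact range of the Bai--Yin law]\label{thm:BY}
Assume \eqref{eq:assumption}. Almost surely,
\[
 \lim_{L\to\infty}\ \limsup_{n\to\infty}\ \sup_{m\ge n+L\log n}
 \left|\frac{s(X^{m,n})}{\sqrt m-\sqrt n}-1\right|=0.
\]
Conversely, if $(d_n)$ is nondecreasing and $d_n/\log n$ does not tend to
infinity, then $\liminf\rho_n<1$ almost surely.
\end{thm}

The fixed-size estimate behind these laws can be stated separately. For a
closed interval $I=[t_1,t_2]\subset[0,\infty]$, let
$I^\eps=[e^{-\eps}t_1,e^\eps t_2]$. Call two laws $\mu,\mu'$ on $[0,\infty)$
\emph{$(\eps,\delta)$-close} if, for every such $I$,
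\[
 \mu(I)\le e^\eps\mu'(I^\eps)+\delta
 \qquad\text{and}\qquad
 \mu'(I)\le e^\eps\mu(I^\eps)+\delta.
\]
Let $G_{m,n}$ be an $m\times n$ matrix of independent Gaussian entries
satisfying \eqref{eq:assumption}.

\begin{thm}[Gaussian comparison at every shape]\label{thm:comparison}
Assume \eqref{eq:assumption}. For all $\eps,A>0$ there is $n_0$ such that the
laws of $s(X^{m,n})$ and $s(G_{m,n})$ are $(\eps,n^{-A})$-close whenever
$m\ge n\ge n_0$.
\end{thm}

All three theorems locate the least singular value up to a factor $1+o(1)$.
When $d_n\gg\log n$ they do not address its smaller fluctuations on the
Tracy--Widom scale.

\paragraph{Reduction to the last columns.}
Project the last $q$ columns of $X$ onto the orthogonal complement of the
other columns. This gives a $(q+d-1)\times q$ matrix $Y$, and
Proposition~\ref{prop:block} shows that
\[
 \sqrt n\,s(X)=(1+o(1))\sqrt q\,s(Y)
\]
outside an event of probability $n^{-A}$, provided $q$ exceeds $d$ by a small
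power of $n$. Sampling the inverse matrix and projecting in this way is the
idea of Tao and Vu \cite{TV10}. The multiplicative form proved here remains
valid on the rare events that produce the extremes. Given the earlier columns,
$Y$ has independent columns. We therefore get conditional occurrence
estimates, in the spirit of those in \cite{Yan26}, in which only $n^\gamma$
columns are unrevealed, for an arbitrarily small $\gamma>0$.

Under two moments, $Y$ need not be close to a centered Gaussian matrix on
events of polynomially small probability. The large entries add a random mean,
which is small only in Hilbert--Schmidt norm. We keep this mean, replace the
bounded part by a Gaussian matrix, and then remove the mean through two
stochastic inequalities, in Proposition~\ref{prop:shift}.

\paragraph{Organization of the proof.}
Section~\ref{sec:prelim} contains the truncation and the concentration
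inequalities that we quote. Section~\ref{sec:shift} treats Gaussian matrices
with a mean. Section~\ref{sec:block} proves the reduction to a block and
settles the case of polynomially large $d$. Section~\ref{sec:conditional}
proves the conditional comparison and Theorem~\ref{thm:comparison}.
Section~\ref{sec:tails}, which is independent of
Sections~\ref{sec:shift}--\ref{sec:conditional}, computes the Gaussian tails.
Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and \ref{thm:BY}.

\paragraph{Notation.}
We write $|v|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.
The vector $\sv(Z)$ lists the singular values of $Z$ in increasing order, so
$\sv_1=s$. An \emph{i.i.d.\ matrix} has independent entries distributed as
$x$. Covariances and densities on $\F^k$ refer to the identification with
$\R^{\beta k}$. Constants $c,C>0$ may change from line to line and may depend
on the law of $x$ and on parameters declared fixed. An event holds \emph{with
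overwhelming probability} (w.o.p.) if its complement has probability
$O_A(n^{-A})$ for every $A$, uniformly in the other dimensions. The
sigma-algebra $\mathcal F_n$ is generated by the first $n$ infinite columns of
the array.

\section{Truncation and probabilistic preliminaries}\label{sec:prelim}

\subsection{Close laws and the hard-edge variable}

We use three immediate properties of closeness. If $\mu,\mu'$ are
$(\eps,\delta)$-close and $\mu',\mu''$ are $(\eps',\delta')$-close, then
$\mu,\mu''$ are $(\eps+\eps',e^{\eps+\eps'}(\delta+\delta'))$-close. If
$e^{-\eps}\xi\le\xi'\le e^\eps\xi$ outside an event of probability $\delta$,
then the laws of $\xi,\xi'$ are $(\eps,\delta)$-close. Finally, they are
$(\eps,2\delta)$-close if
\begin{equation}\label{eq:tails-close}
 \Prob(\xi'>e^\eps t)-\delta\le\Prob(\xi>t)\le\Prob(\xi'>e^{-\eps}t)+\delta
 \qquad(t\ge0).
\end{equation}

Ram\'irez and Rider \cite{RR09} proved that, for fixed $d\ge1$,
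\begin{equation}\label{eq:Theta}
 2\sqrt n\,s(G_{n+d-1,n})\Longrightarrow\Theta_d\qquad(n\to\infty),
\end{equation}
where $\Theta_d$ is described as follows. Let $W$ be a standard Brownian
motion, $\varsigma=2/\sqrt\beta$, $\nu=d-\frac12$, $y>0$, and
$r_t=ye^{-t/2}$. Let
\begin{equation}\label{eq:diffusion}
 \mathrm dZ_t=\varsigma\dd W_t+(\nu-r_t\cosh Z_t)\dd t,\qquad Z_0=+\infty.
\end{equation}
Then
\begin{equation}\label{eq:survival}
 \Prob(\Theta_d>y)=\Prob(Z\text{ does not reach }-\infty\text{ in finite time}).
\end{equation}
This is \cite[(1.2)--(1.3)]{RRZ11} with $a=d-1$ and $\lambda=y^2/4$, after a
linear change of time.

\subsection{Truncation}

Fix $T>1$. Let $x'$ and $x''$ have the laws of $x$ conditioned on $|x|\le T$
and on $|x|>T$. Let $\omega$ be a Bernoulli variable with parameter
$\Prob(|x|>T)\le T^{-2}$, and take the three variables independent. Put
$\xi=x'-\E x'$ and $\zeta=(1-\omega)\E x'+\omega x''$. Then, in law,
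\begin{equation}\label{eq:truncation}
 x=(1-\omega)\xi+\zeta.
\end{equation}
The variables $\xi$ and $\zeta$ are centered, $|\xi|\le2T$, and $\xi$ is
independent of $(\omega,\zeta)$. By \eqref{eq:assumption},
\begin{equation}\label{eq:truncation-limit}
 \E|\zeta|^2\longrightarrow0,\qquad \beta\Cov(\xi)\longrightarrow I
 \qquad(T\to\infty).
\end{equation}
No rate in \eqref{eq:truncation-limit} is used.

We also fix $T_0$ such that $\Prob(|x|\le T_0)\ge\frac12$ and such that $x$
conditioned on $|x|\le T_0$, denoted by $x^\circ$, has
$\beta\Cov(x^\circ)\ge I/2$. For $w\in\F$ and $v\in\F^m$ put
\[
 \psi(w)=1-\big|\E e^{\ii\re(\bar wx^\circ)}\big|^2,\qquad
 \Psi(v)=\sum_{i=1}^m\psi(v_i).
\]
If $\tilde x$ is the difference of two independent copies of $x^\circ$, then
$2\psi(w)=\E|1-e^{\ii\re(\bar w\tilde x)}|^2$. Hence $\sqrt\psi$ and
$\sqrt\Psi$ are even and subadditive, and there is $c_0>0$ such that
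\begin{equation}\label{eq:psi}
 \psi(w)\le\min(1,C|w|^2),\qquad \psi(w)\ge c_0|w|^2\quad\text{for }|w|\le c_0.
\end{equation}
If the law of $z$ dominates $p$ times the law of a translate of $x^\circ$, then
\begin{equation}\label{eq:char}
 \big|\E e^{\ii\re(\bar wz)}\big|\le1-p\big(1-\sqrt{1-\psi(w)}\,\big)
 \le e^{-p\psi(w)/2}.
\end{equation}

\subsection{Concentration inequalities}

Let $H=H_0+\sum_iH_i$ be a self-adjoint $N\times N$ matrix, where $H_0$ is
deterministic and the $H_i$ are independent, centered, and self-adjoint, with
$\|H_i\|\le R$. Put
\[
 \sigma^2=\|\E(H-H_0)^2\|,\qquad
 \sigma_*^2=\sup_{|v|=|w|=1}\E|\langle v,(H-H_0)w\rangle|^2.
\]
The matrix Bernstein inequality \cite{Tro12} states that
\begin{equation}\label{eq:bernstein}
 \Prob\big(\|H-H_0\|>C(\sigma\sqrt t+Rt)\big)\le2Ne^{-t}.
\end{equation}
Let $H^G$ be a self-adjoint Gaussian matrix with the same mean and entry
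covariances as $H$. Brailovskaya and van Handel \cite[Theorem~2.6]{BvH24}
proved that, in any coupling, the Hausdorff distance between the spectra of
$H$ and $H^G$ exceeds
\begin{equation}\label{eq:BvH}
 C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)
\end{equation}
with probability at most $Ne^{-t}$.

Let $P_1,\dots,P_n$ be positive semidefinite $n\times n$ matrices of norm at
most $L$. Let $S$ be a uniformly random set of $q$ indices, and put
$\mu=\frac qn\|\sum_jP_j\|$. For $0<\delta<1$,
\begin{equation}\label{eq:chernoff}
 \Prob\Big(\Big|\big\|\textstyle\sum_{j\in S}P_j\big\|-\mu\Big|>\delta\mu\Big)
 \le2n\,e^{-\delta^2\mu/(3L)}.
\end{equation}
The upper deviation is the matrix Chernoff bound without replacement
\cite[Theorem~2.2]{Tro11}. For the lower deviation, apply the one-dimensional
case of that theorem to $\langle u,P_ju\rangle$, with $u$ a top eigenvector of
$\sum_jP_j$.

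\begin{lem}[Lower tail of a quadratic form]\label{lem:quadratic}
Let $H\ne0$ be positive semidefinite, and let $z$ have independent coordinates
distributed as $x$. Then
\[
 \Prob(z^*Hz\le c\Tr H)\le C\exp(-c\Tr H/\|H\|).
\]
\end{lem}

\begin{proof}
We may assume that $\Tr H/\|H\|$ is large. Let $\Lambda=\{i:|z_i|\le T_0\}$.
By the scalar Chernoff bound, $\sum_{i\in\Lambda}H_{ii}\ge\frac14\Tr H$
outside an event of the allowed probability. Condition on such a $\Lambda$ and
on the coordinates outside it. The function $f=|H^{1/2}z|$ is convex and
$\|H\|^{1/2}$-Lipschitz in the remaining coordinates, which are independent
and bounded, and $\E f^2\ge\frac18\Tr H$. Talagrand's inequality \cite{Tal96}
gives $\Prob(|f-\E f|>t)\le Ce^{-ct^2/\|H\|}$. Therefore
$(\E f)^2\ge\frac18\Tr H-C\|H\|$, and the choice $t=\frac12\E f$ finishes the
proof.
\end{proof}

We also use L\'evy's form of the Borel--Cantelli lemma. If $(\mathcal G_j)$ is
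a filtration and $E_j\in\mathcal G_{j+1}$, then $E_j$ occurs infinitely often
almost surely on the event $\{\sum_j\Prob(E_j\mid\mathcal G_j)=\infty\}$.

\section{Gaussian matrices with a random mean}\label{sec:shift}

We show that a mean which is small in Hilbert--Schmidt norm changes the law of
the least singular value only by a scale factor close to one, up to an
exponentially small probability. In this section $k\ge q$ and $G=G_{k,q}$.

\subsection{Bidiagonal estimates and monotonicity}

The first lemma follows the method of Silverstein \cite{Sil85}.

\begin{lem}[Bidiagonal estimates]\label{lem:bidiagonal}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Prob(\|G\|>3\sqrt k)\le Ce^{-ck}$ and
$\Prob(\sv_2(G_{k,k-1})>C_0)\le Ce^{-ck}$.
\item[(b)] Fix $\eps,A>0$ and put $h=\sqrt k-\sqrt q$. If
$k-q+1\ge k^{0.99}$ and $q$ is large, then
$\Prob(|s(G)-h|>\eps h)\le k^{-A}$.
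\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Sil85,DE02}, $\sv(G)$ has the law of $\sv(\mathsf B)$, where
$\mathsf B$ is the $q\times q$ bidiagonal matrix with diagonal $(\chi_j)$ and
superdiagonal $(-\chi_j')$. Here $\beta\chi_j^2$ and $\beta\chi_j'^2$ are
independent chi-square variables with $\beta(k-j+1)$ and $\beta(q-j)$ degrees
of freedom, and we set $\chi_0'=\chi_q'=0$. The differences
$\chi_j-\sqrt{k-j+1}$ and $\chi_j'-\sqrt{q-j}$, $j\ge1$, have bounded
subgaussian norms. The bound on $\|G\|$ follows from
$\|\mathsf B\|\le\max\chi_j+\max\chi_j'$. If $v$ is the normalized indicator
of $\{i+1,\dots,i+L\}$, then
\begin{equation}\label{eq:test}
 |\mathsf Bv|^2=\frac1L\Big(\chi_i'^2+\chi_{i+L}^2
 +\sum_{j=i+1}^{i+L-1}(\chi_j-\chi_j')^2\Big).
\end{equation}
For $q=k-1$ we have $\sum_j(\chi_j-\chi_j')^2\le Ck$ outside probability
$Ce^{-ck}$. Two such vectors with disjoint supports and $L=\lfloor k/3\rfloor$
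then span a plane on which $\mathsf B$ has bounded norm. This proves (a).

In (b) we have $h\ge k^{0.49}/3$. Outside probability $k^{-A}$, all the above
differences are $O(k^{0.01})$. For every real unit vector $v$,
\[
 |\mathsf Bv|\ge\langle v,\mathsf Bv\rangle
 \ge\min_j\Big(\chi_j-\frac{\chi_{j-1}'+\chi_j'}2\Big)\ge h-O(k^{0.01}).
\]
Conversely, \eqref{eq:test} with $i=0$ and $L=\lfloor\sqrt q\rfloor$ gives
$s(\mathsf B)\le h+O(k^{0.01}+k^{1/2}q^{-1/4})$. The last term is
$O(k^{1/4})$ if $k\le4q$, and $O(hq^{-1/4})$ otherwise.
\end{proof}

The next lemma is the Wishart analogue of the comparison principle for Dyson
Brownian motion \cite[Lemma~4.3.6]{AGZ}.

\begin{lem}[Monotonicity in the mean]\label{lem:monotone}
Let $D,D'$ be deterministic $k\times q$ matrices with $\sv(D)\le\sv(D')$
coordinatewise. Then $\sv(G+D)$ and $\sv(G+D')$ can be coupled so that the
same inequality holds.
\end{lem}

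\begin{proof}
By approximation, assume that each of $D,D'$ has distinct positive singular
values. Let $G_t$ be a matrix Brownian motion with $G_1=G$. The ordered
eigenvalues of $(D+G_t)^*(D+G_t)$ solve
\[
 \mathrm d\lambda_i=2\sqrt{\lambda_i/\beta}\dd W_i+f_i(\lambda)\dd t,\qquad
 f_i(\lambda)=k+\sum_{j\ne i}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j},
\]
and this system has a unique strong solution, which is nonnegative and has no
collisions \cite{Bru91,KO01,GM13}. Run the solutions $\lambda,\lambda'$ for
$D,D'$ with the same Brownian motions. Stop when either one leaves the convex
set on which all coordinates are at most $R$ and all gaps are at least $1/R$.
On this set $f$ is Lipschitz, and
$\partial_jf_i=2\lambda_i/(\lambda_i-\lambda_j)^2\ge0$ for $j\ne i$. Thus
\[
 \ind_{\{\lambda_i>\lambda_i'\}}\big(f_i(\lambda)-f_i(\lambda')\big)
 \le C_R\sum_j(\lambda_j-\lambda_j')_+.
\]
The diffusion coefficient is $\frac12$-H\"older, so $\lambda_i-\lambda_i'$ has
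no local time at zero. Tanaka's formula and Gr\"onwall's inequality show that
$\E\sum_i(\lambda_i-\lambda_i')_+$ vanishes for the stopped processes. Let
$R\to\infty$ and take $t=1$.
\end{proof}

\subsection{Removal of the mean}

Let $E$ be the $k\times q$ matrix with ones on the main diagonal and zeros
elsewhere. The use of the FKG inequality for noncentral Wishart eigenvalues
goes back to Perlman and Olkin \cite{PO80}. We combine it with a curvature
bound for the likelihood ratio.

\begin{lem}[A small scalar mean]\label{lem:scalar}
There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$,
$\theta=8\beta\delta^2$, and every coordinatewise increasing set
$\mathcal E\subset\R^q$,
\[
 \Prob\big(\sv(G+\delta\sqrt kE)\in\mathcal E\big)
 \le\Prob\big((1-\theta)^{-1/2}\sv(G)\in\mathcal E\big)+Ce^{-ck}.
\]
\end{lem}

\begin{proof}
We may assume $k\ge8$.

\step{Step 1. A spherical integral.}
Let $O$ be Haar distributed on $\mathrm O(k)$ or $\mathrm U(k)$, according to
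the value of $\beta$, and put
\[
 \Phi(a_1,\dots,a_k)=\E\exp\Big(\sum_ja_j\re O_{jj}\Big).
\]
We claim that
\begin{equation}\label{eq:spherical}
 \partial_i\log\Phi(a)\le8a_i/k
\end{equation}
if $0\le a_j\le k/32$ for all $j$ and $a_l^2\le k/32$ for some $l\ne i$. The
function $\Phi$ is even in $a_i$, and $\partial_i^2\log\Phi$ is the variance
of $\re O_{ii}$ under the tilted Haar measure. It therefore suffices to bound
this variance by $8/k$.

Write $O=Q\Omega$. Here $Q$ is Haar distributed on $\mathrm{SO}(k)$ or
$\mathrm{SU}(k)$, and $\Omega$ is the identity with its $l$th diagonal entry
replaced by an independent uniform element of $\F$ of modulus one. Then
$O_{ii}=Q_{ii}$, and the tilted law of $Q$ has density proportional to $e^H$,
where
\[
 H(Q)=\log\E_\Omega e^{f_\Omega(Q)},\qquad
 f_\Omega(Q)=\sum_ja_j\re(Q\Omega)_{jj}.
\]
Along a geodesic $Qe^{tZ}$ with $\|Z\|_{\rm HS}=1$ we have
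$|f_\Omega''|\le\max_ja_j$. Only the $l$th term of $f_\Omega'$ depends on
$\Omega$, and its modulus is at most $a_l$. Since $H''$ is a tilted mean of
$f_\Omega''$ plus a tilted variance of $f_\Omega'$,
\[
 H''\le\max_ja_j+a_l^2\le k/16.
\]
In the Hilbert--Schmidt metric both groups have Ricci curvature at least
$(k-2)/4\ge3k/16$. The Bakry--\'Emery criterion gives a Poincar\'e inequality
with constant $8/k$; see \cite[Section~4.4 and Appendix~F]{AGZ}. As
$\re Q_{ii}$ is $1$-Lipschitz, \eqref{eq:spherical} follows.

\step{Step 2. The FKG inequality.}
By invariance of $G$ under left and right rotations, the density of
$\sv(G+\delta\sqrt kE)$ relative to the law of $(1-\theta)^{-1/2}\sv(G)$ is
\[
 \ell(z)=\text{const}\cdot e^{-\beta\theta|z|^2/2}\,
 \Phi\big(\beta\delta\sqrt k\,z_1,\dots,\beta\delta\sqrt k\,z_q,0,\dots,0\big),
 \qquad 0<z_1<\dots<z_q.
\]
Let $\mathcal K=\{z_q\le4\sqrt k\}$ if $k>q$, and
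$\mathcal K=\{z_q\le4\sqrt k,\ z_2\le2C_0\}$ if $k=q$. For small $\delta_0$,
\eqref{eq:spherical} applies on $\mathcal K$ to every $i\le q$. Indeed, take
$l=k$ in the first case and $l\in\{1,2\}\setminus\{i\}$ in the second. It gives
\[
 \partial_i\log\ell\le8\beta^2\delta^2z_i-\beta\theta z_i=0.
\]
Thus $\ell\ind_{\mathcal K}$ is decreasing on the ordered chamber.

The density of $(1-\theta)^{-1/2}\sv(G)$ is a product of functions of one
coordinate and of the factors $(z_j^2-z_i^2)_+^\beta$, $i<j$. Each factor is
log-supermodular. By the FKG inequality \cite{KR80}, an increasing and a
decreasing function are nonpositively correlated under this law. Hence
$\E[\ell\ind_{\mathcal K}\ind_{\mathcal E}]\le\E\ind_{\mathcal E}$, that is,
\[
 \Prob\big(\sv(G+\delta\sqrt kE)\in\mathcal E\cap\mathcal K\big)
 \le\Prob\big((1-\theta)^{-1/2}\sv(G)\in\mathcal E\big).
\]

\step{Step 3. The complement of $\mathcal K$.}
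For $k>q$, Lemma~\ref{lem:bidiagonal}(a) completes the proof. For $k=q$,
deleting the last column can only increase $\sv_2$. The case just proved, for
a $k\times(k-1)$ matrix, and Lemma~\ref{lem:bidiagonal}(a) give
$\Prob(\sv_2(G+\delta\sqrt kE)>2C_0)\le Ce^{-ck}$.
\end{proof}

\begin{prop}[Random means and covariances]\label{prop:shift}
For every fixed $\eps\in(0,\frac12)$ there is $\eta>0$ with the following
property. Let $(\mu_j,\Sigma_j)$, $j\le q$, be independent random pairs
consisting of a vector and a covariance on $\F^k$, with
\[
 \E|\mu_j|^2\le\eta k,\qquad \|\beta\Sigma_j-I\|\le\eta.
\]
Given these pairs, let $Y$ have independent Gaussian columns
$N(\mu_j,\Sigma_j)$. With $r=\lfloor\eps q\rfloor$, for all $t\ge0$,
\[
 \Prob\big(s(G_{k,q})>e^\eps t\big)\le\Prob(s(Y)>t)
 \le\Prob\big(s(G_{k-r,q-r})>e^{-\eps}t\big)+Ce^{-cq}.
\]
\end{prop}

\begin{proof}
Since $\beta\Sigma_j\ge(1-\eta)^2I$, we can write $Y=(1-\eta)(G+D)$. Here $D$
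is independent of $G$ and has independent columns with
$\E|D_j|^2\le5\eta k$, provided $\eta$ is small. Lemma~\ref{lem:monotone},
applied to $0$ and $D$, gives the first inequality.

Choose $\delta\le\delta_0$ with $(1-8\beta\delta^2)^{-1/2}\le e^\eps$, and put
$\delta'=\delta\sqrt{k-r}$. Each column has $|D_j|^2>\sqrt\eta\,k$ with
probability at most $5\sqrt\eta$. For small $\eta$, at most $r/2$ columns do
so, outside probability $Ce^{-cq}$. The other columns form a matrix with
squared Hilbert--Schmidt norm at most $\sqrt\eta\,kq$. For small $\eta$ and
large $q$, it has at most $2\sqrt\eta\,q/\delta^2\le r/2$ singular values
above $\delta'$. Hence $D$ has at most $r$ such singular values.

For such a $D$, Lemma~\ref{lem:monotone} allows us to replace it by the
diagonal matrix $D_L$ whose first $r$ entries equal a large number $L$ and
whose other $q-r$ entries equal $\delta'$. Split $G$ into blocks after the
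first $r$ rows and columns. The test vectors
$(-(LI+G_{11})^{-1}G_{12}v,\,v)$ show that
\[
 \limsup_{L\to\infty}s(G+D_L)\le s(G_{22}+\delta'E),
\]
where $E$ now has size $(k-r)\times(q-r)$. Apply Lemma~\ref{lem:scalar} to
$G_{22}$.
\end{proof}

The same number of rows and columns was deleted, so the difference of the
dimensions is preserved. This is essential for the lower tail.

\section{Reduction to a block of columns}\label{sec:block}

In this section $X=X^{m,n}$ and $d=m-n+1$. For a set $S$ of $q$ columns, let
$U_S$ be an $m\times(q+d-1)$ matrix with orthonormal columns that are
orthogonal to the columns of $X$ outside $S$. We choose it as a measurable
function of those columns. Put
\[
 Y_S=U_S^*X_S,
\]
where $X_S$ consists of the columns in $S$. Then $X_S$ is independent of $U_S$.

\subsection{A large difference of dimensions}

\begin{lem}[Projected matrices]\label{lem:projected}
Fix $\eps,A>0$. Let $U$ be any deterministic $m\times k$ matrix with
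orthonormal columns, and let $Z$ be an $m\times q$ i.i.d.\ matrix. Suppose
that $k-q+1\ge k^{0.99}$, and put $h=\sqrt k-\sqrt q$. If $q$ is large, then
\[
 \Prob\big(s(U^*Z)<(1-\eps)h\big)\le k^{-A},\qquad
 \Prob\big(s(U^*Z)>(1+\eps)h\big)\le q^{-A}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:truncation} to each entry with $T=k^{0.05}$. This gives
$Z=\Xi+Z'-Z''$, where the three matrices have entries $\xi_{ij}$,
$\zeta_{ij}$, and $\omega_{ij}\xi_{ij}$. We use
\eqref{eq:bernstein} and \eqref{eq:BvH} with $t=k^{0.01}$ and $N=k+q$, so that
their failure probabilities are smaller than every power of $k$. Recall that
$h\ge k^{0.49}/3$.

The entries of $Z''$ are independent, centered, bounded by $2T$, and of
variance $O(T^{-2})$. For the self-adjoint dilation of $U^*Z''$ we have
$\sigma\le C\sqrt k/T$ and $R\le2T$. Thus $\|U^*Z''\|\le Ck^{0.46}=o(h)$.

Condition on $Z'$, which is independent of $\Xi$. For a $k\times q$ matrix
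$Y$ put
\[
 H(Y)=\begin{pmatrix}0&Y\\Y^*&hI_q\end{pmatrix}.
\]
Its eigenvalues are $0$ and $\frac12(h\pm\sqrt{h^2+4\sv_i(Y)^2})$. None lies
in $(0,h)$, and the least one in $[h,\infty)$, say $\lambda$, satisfies
$s(Y)^2=\lambda(\lambda-h)$. Let $\Xi^G$ have independent centered Gaussian
entries with covariance $\Cov(\xi)$. For $H(U^*(\Xi+Z'))$ we have
$\sigma\le C\sqrt k$, $\sigma_*\le C$, and $R\le2T$. The quantity
\eqref{eq:BvH} is therefore $O(k^{0.36})=o(h)$. It follows that
\[
 s(U^*Z)=s\big(U^*(\Xi^G+Z')\big)+o(h).
\]
By \eqref{eq:truncation-limit}, Proposition~\ref{prop:shift} applies to the
last matrix with any fixed parameter $\eps'$, once $k$ is large. Use
Lemma~\ref{lem:bidiagonal}(b) for $G_{k,q}$ and $G_{k-r,q-r}$, together with
$\sqrt{k-r}-\sqrt{q-r}\le(1-\eps')^{-1/2}h$, and take $\eps'$ small.
\end{proof}

The next argument is a block form of the distance method of \cite{RV09}, which
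here loses no constant.

\begin{lem}[Lower bound]\label{lem:lower}
Fix $\alpha,\eps>0$. If $d\ge n^\alpha$, then $\rho(X)\ge1-\eps$ w.o.p.
\end{lem}

\begin{proof}
If $d\ge m^{0.99}$, use Lemma~\ref{lem:projected} with $U=I$. Otherwise
$m\le2n$ and $d^{1.005}=o(n)$. Partition the columns into blocks $S$ with
$d^{1.005}\le|S|\le3d^{1.005}$. Lemma~\ref{lem:projected} applies to each
$Y_S$, conditionally on $U_S$. Since $d=o(|S|)$, it gives, w.o.p.,
\begin{equation}\label{eq:block-large}
 \big|2\sqrt{|S|}\,s(Y_S)-d\big|\le\eps d/2.
\end{equation}
For every unit vector $v$, some block has $|v_S|^2\ge|S|/n$. For that block,
\[
 |Xv|\ge|U_S^*Xv|=|Y_Sv_S|\ge(1-\eps/2)\frac d{2\sqrt n}.
\]
Finally, $\sqrt m-\sqrt{n-1}=(1+o(1))d/(2\sqrt n)$.
\end{proof}

\subsection{Resolvent entries and sampling}

\begin{lem}[Diagonal resolvent entries]\label{lem:diagonal}
Fix $\alpha>0$. Let $\kappa$ be an integer with $n^\alpha\le\kappa\le n/100$,
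and put $w=\kappa^2/n$. Let $Z$ be an i.i.d.\ matrix, or the adjoint of one,
with both dimensions in $[n-\kappa,n+\kappa]$. Then, w.o.p.,
\[
 \max_i\big[w(ZZ^*+w)^{-1}\big]_{ii}\le C\kappa/n.
\]
\end{lem}

\begin{proof}
The variable $\bar x$ also satisfies \eqref{eq:assumption}, so it suffices to
treat i.i.d.\ matrices. Let $z$ be the $i$th row of $Z$, let $Z_0$ consist of
the other rows, and put $H=(Z_0^*Z_0+w)^{-1}$. The Schur complement formula
gives
\[
 \big[w(ZZ^*+w)^{-1}\big]_{ii}=\frac1{1+zHz^*}.
\]
We show that $\Tr H\ge cn/\kappa$ w.o.p. Since $\|H\|\le n/\kappa^2$, this
implies $\Tr H/\|H\|\ge c\kappa$, and Lemma~\ref{lem:quadratic} gives the
claim.

Let $p$ be the number of columns. Add independent rows to $Z_0$ to obtain a
$(p+3\kappa)\times p$ i.i.d.\ matrix $Z_1$. By Lemma~\ref{lem:lower},
$s(Z_1)^2\ge w$ w.o.p. On this event,
\[
 \Tr H\ge\Tr(Z_1^*Z_1+w)^{-1}\ge\tfrac12\Tr(Z_1^*Z_1)^{-1}
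 =\tfrac12\sum_{j=1}^p\Delta_j^{-2},
\]
where $\Delta_j$ is the distance from the $j$th column $z_j$ of $Z_1$ to the
span of the others. Partition the columns into blocks $S$ with
$\kappa\le|S|\le2\kappa$, and form $U_S$ for $Z_1$. When $Z_1$ has full rank,
$\Delta_j\le|U_S^*z_j|$ for $j\in S$. Given $U_S$, the variables
$|U_S^*z_j|^2$, $j\in S$, are independent with mean at most $5\kappa$. By
Markov's inequality and a binomial estimate, at least half of them are at most
$20\kappa$, outside probability $e^{-c\kappa}$. Hence
$\sum_j\Delta_j^{-2}\ge p/(40\kappa)$ w.o.p.
\end{proof}

\begin{prop}[Reduction to one block]\label{prop:block}
Fix $\alpha,\eps>0$.
\begin{enumerate}
\item[(a)] If $d\ge n^\alpha$, then $|\rho(X)-1|\le\eps$ w.o.p.
\item[(b)] Let $S$ be a deterministic set of $q$ columns, where
$n^\alpha\max(d,n^\alpha)\le q\le n/2$. Then, w.o.p.,
\[
 \sqrt n\,s(X)=\big(1+O(n^{-\alpha/4})\big)\sqrt q\,s(Y_S).
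\]
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1. Sampling the inverse.}
Assume the hypothesis of (b), and put $\kappa=\max(d,\lceil n^\alpha\rceil)$.
We show that w.o.p.\ either $s(X)=s(Y_S)=0$, or both are positive and
\begin{equation}\label{eq:sampling}
 \frac1{q\,s(Y_S)^2}+\frac1{\kappa^2}
 =\big(1+O(n^{-\alpha/4})\big)\Big(\frac1{n\,s(X)^2}+\frac1{\kappa^2}\Big).
\end{equation}
By Lemma~\ref{lem:lower}, the columns outside $S$ are linearly independent
w.o.p. In that case $s(X)=0$ if and only if $s(Y_S)=0$. Suppose that $s(X)>0$
and let $\Gamma=(X^*X)^{-1}$. The Schur complement formula gives
$\Gamma_{SS}=(Y_S^*Y_S)^{-1}$.

With $w=\kappa^2/n$ we have $\Gamma\le(1+w\|\Gamma\|)(X^*X+w)^{-1}$.
Lemma~\ref{lem:diagonal}, applied to $X^*$, gives w.o.p.
\begin{equation}\label{eq:Gamma-diagonal}
 \max_j\Gamma_{jj}\le C\kappa\big(\kappa^{-2}+\|\Gamma\|/n\big).
\end{equation}
No upper bound on $\|\Gamma\|$ is involved here. The columns are exchangeable,
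so we may take $S$ uniformly random and independent of $X$. Condition on $X$
and apply \eqref{eq:chernoff} to
\[
 P_j=\Gamma^{1/2}e_je_j^*\Gamma^{1/2}+\kappa^{-2}I.
\]
We have $\|\sum_{j\in S}P_j\|=\|\Gamma_{SS}\|+q\kappa^{-2}$ and
$\mu=q(\|\Gamma\|/n+\kappa^{-2})$. By \eqref{eq:Gamma-diagonal},
$\mu/L\ge cq/\kappa\ge cn^\alpha$. The choice $\delta=n^{-\alpha/4}$ proves
\eqref{eq:sampling}.

If $\sqrt n\,s(X)\le\kappa$ or $\sqrt q\,s(Y_S)\le\kappa$, the terms
$\kappa^{-2}$ can be cancelled in \eqref{eq:sampling} without changing the
order of the relative error. The conclusion of (b) then holds.

\step{Step 2. Proof of (a).}
For $d\ge m^{0.99}$, use Lemma~\ref{lem:projected} with $U=I$. Otherwise apply
Step~1 with $q=\lceil d^{1.005}\rceil$ and with $\alpha/200$ in place of
$\alpha$. Then $\kappa=d$, and \eqref{eq:block-large} gives the claim.

\step{Step 3. Proof of (b).}
Adding rows increases the least singular value. By (a), w.o.p.\
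$\sqrt n\,s(X)\le\sqrt n\,s(X^{n+\kappa-1,n})\le\kappa$. Step~1 applies.
\end{proof}

\begin{cor}[Uniform Gaussian limit]\label{cor:gaussian}
If $d\le n^{2/3}$, there is a coupling in which
$2\sqrt n\,s(G_{n+d-1,n})=(1+O(n^{-c}))\Theta_d$ w.o.p.
\end{cor}

\begin{proof}
For Gaussian $X$, the matrix $Y_S$ has the law of $G_{q+d-1,q}$. Put
$n_i=n^{2^i}$. Apply Proposition~\ref{prop:block}(b) with $n_{i+1}$ columns,
$q=n_i$, and $\alpha=1/7$. This couples consecutive members of the sequence
$2\sqrt{n_i}\,s(G_{n_i+d-1,n_i})$ within a factor $1+O(n_i^{-c})$, outside
probability $O_A(n_i^{-A})$. Glue these couplings. The sequence converges
almost surely, and its limit has the law of $\Theta_d$ by \eqref{eq:Theta}.
Summing the errors proves the claim.
\end{proof}

\section{Conditional comparison at the hard edge}\label{sec:conditional}

Fix $0<\gamma\le1/100$. Until Proposition~\ref{prop:conditional} has been
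proved, we assume
\[
 d=m-n+1\le n^{\gamma/2},\qquad q=\lceil n^\gamma\rceil,\qquad
 k=q+d-1\le2n^{0.01}.
\]
Let $S$ be the set of the last $q$ columns of $X=X^{m,n}$, and write $U=U_S$
and $Y=Y_S$. Let $V\subset\F^m$ be the range of $U$. Both $U$ and $V$ are
$\mathcal F_{n-q}$-measurable.

\subsection{The orthogonal complement of the past}

For $B\ge1$, we call $V$ \emph{$B$-regular} if every $v\in V$ satisfies
\begin{align}
 \max_i|v_i|&\le n^{-0.49}|v|,\label{eq:R1}\\
 \Psi(v)&\ge\min(c_0|v|^2,n^{0.9})\qquad\text{whenever }|v|\le n^B.\label{eq:R2}
\end{align}
The second condition rules out arithmetic structure. Its proof adapts the
least common denominator argument of Rudelson and Vershynin \cite{RV08}. We
use the random rounding of Livshyts \cite{Liv21} in place of an operator norm
bound.

\begin{prop}[Regularity]\label{prop:regular}
For fixed $B$, the space $V$ is $B$-regular w.o.p.
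\end{prop}

\begin{proof}
Let $Z$ consist of the first $n-q$ columns $z_1,\dots,z_{n-q}$. The orthogonal
projection onto $V$ is bounded above by $w(ZZ^*+w)^{-1}$ for every $w>0$. By
Lemma~\ref{lem:diagonal} with $\kappa=q$, its diagonal entries are at most
$Cq/n\le n^{-0.98}$ w.o.p. This proves \eqref{eq:R1}. By \eqref{eq:psi}, it
also gives \eqref{eq:R2} for $|v|\le n^{0.48}$.

Put $h=n^{-0.05}$ and $\eps_0=1/(100(2B+1))$. By Markov's inequality and a
binomial estimate, w.o.p.\ at least $(1-\eps_0)n$ columns satisfy
$|z_j|^2\le4n/\eps_0$. Call these columns good. We work on this event and on
\eqref{eq:R1}, and suppose that \eqref{eq:R2} fails.

\step{Step 1. Rounding a shortest violating vector.}
Take $v\in V$ of least norm subject to $|v|\ge n^{0.48}$ and
$\Psi(v)\le n^{0.9}$. For a power of two $\Delta\in[n^{0.48}/2,n^B]$,
\begin{equation}\label{eq:violator}
 \begin{gathered}
 \Delta\le|v|\le2\Delta,\qquad \max_i|v_i|\le2\Delta n^{-0.49},\qquad
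 \Psi(v)\le n^{0.9},\\
 \Psi(tv)\ge\min(c_0|t|^2\Delta^2,n^{0.9})\qquad(t\in\F,\ |t|<1).
 \end{gathered}
\end{equation}
Let $\mathcal N_\Delta$ be the set of points of $(h\mathbb Z^\beta)^m$ that
lie, in every coordinate, within $2h$ of some vector of $\F^m$ satisfying
\eqref{eq:violator}. This set is deterministic.

Round the real coordinates of $v$ independently and without bias to adjacent
points of $h\mathbb Z$. The result $v'$ lies in $\mathcal N_\Delta$. Since
$\langle z_j,v\rangle=0$, the rounding gives
$\E|\langle z_j,v'\rangle|^2\le h^2|z_j|^2$. For some outcome, the sum of
$|\langle z_j,v'\rangle|^2$ over the good columns is at most
$4h^2n^2/\eps_0$. For this $v'$, at least $(1-2\eps_0)n$ columns satisfy
\begin{equation}\label{eq:small}
 |\langle z_j,v'\rangle|\le r:=2h\sqrt n/\eps_0.
\end{equation}

\step{Step 2. The size of $\mathcal N_\Delta$.}
By subadditivity, every $v'\in\mathcal N_\Delta$ has $\Psi(v')\le Ch^2n$.
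Hence $\psi(v_i')\le Ch^2/\eps_0$ for all but $\eps_0n$ coordinates. Two
points that satisfy this bound and are within $c_0$ of each other are within
$O(h)$ of each other, by subadditivity and \eqref{eq:psi}. All coordinates lie
in the ball of radius $R=2\Delta n^{-0.48}\ge1$. This ball contains
$O((R/h)^\beta)$ grid points, of which only $O(R^\beta)$ satisfy the bound on
$\psi$. Since $m-n\le n^\gamma$,
\[
 |\mathcal N_\Delta|\le2^m(CR^\beta)^mh^{-\beta\eps_0n}
 \le C^n(\Delta n^{-0.48})^{\beta n}n^{\beta\eps_0n}.
\]

\step{Step 3. Small-ball probabilities.}
Fix $v'\in\mathcal N_\Delta$ and a nearby $v$ satisfying \eqref{eq:violator}.
For $|t|\le1/r$ we have $|t(v-v')|\le C$, so
$\Psi(tv')\ge\frac12\Psi(tv)-C$. Esseen's concentration inequality and
\eqref{eq:char} with $p=\frac12$ give
\[
 \Prob(|\langle z_j,v'\rangle|\le r)
 \le Cr^\beta\int_{t\in\F,\ |t|\le1/r}e^{-\Psi(tv')/4}\dd t
 \le C(r/\Delta)^\beta+Ce^{-cn^{0.9}}.
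\]
The right side is at most $C(n^{0.45}/\Delta)^\beta$. The columns are
independent. The probability that some $v'\in\mathcal N_\Delta$ satisfies
\eqref{eq:small} for $(1-2\eps_0)n$ columns is therefore at most
\[
 |\mathcal N_\Delta|\,C^n(n^{0.45}/\Delta)^{\beta(1-2\eps_0)n}
 \le C^nn^{\beta n(-0.03+(2B+1)\eps_0)}\le C^nn^{-0.02n}.
\]
There are $O(\log n)$ values of $\Delta$.
\end{proof}

\subsection{A local limit theorem for one column}

Let $z\in\F^m$ have independent coordinates distributed as $x$, decomposed as
in \eqref{eq:truncation} with $T=n^{0.1}$. Then, w.o.p.,
\begin{equation}\label{eq:few-large}
 \sum_i\omega_i\le2n^{0.8}.
\end{equation}
Let $g$ be an independent standard Gaussian vector in $\R^{\beta k}$, and put
$\tau=n^{1-B}$. The next lemma is proved by Cram\'er's exponential tilting.

\begin{lem}[Local limit theorem]\label{lem:local}
Fix $B\ge2$ and $A>0$. Fix $U$ with $B$-regular range, and condition on values
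of $(\omega_i,\zeta_i)_{i\le m}$ that satisfy \eqref{eq:few-large}. The
conditional covariance $\Sigma$ of $U^*z+\tau g$ satisfies
$\|\beta\Sigma-I\|=o(1)$. For every Borel set $\mathcal E$,
\[
 \Prob(U^*z+\tau g\in\mathcal E)
 =\big(1+O(n^{-0.3})\big)\Prob\big(N(U^*\zeta,\Sigma)\in\mathcal E\big)+O(n^{-A}).
\]
All errors are uniform in $U$, $\mathcal E$, and the conditioned values.
\end{lem}

\begin{proof}
Let $\Lambda=\{i:\omega_i=0\}$, and put
$w=\sum_{i\in\Lambda}\xi_iU^*e_i+\tau g$. Then $U^*z+\tau g=U^*\zeta+w$. For
$\theta\in\F^k=\R^{\beta k}$, the real scalar product is
\[
 \theta\cdot(\xi_iU^*e_i)=\re\big(\overline{(U\theta)_i}\,\xi_i\big).
\]
By \eqref{eq:R1}, its modulus is at most $2n^{-0.39}|\theta|$. Moreover,
$\sum_{i\notin\Lambda}|(U\theta)_i|^2\le2n^{-0.18}|\theta|^2$. Together with
\eqref{eq:truncation-limit}, this proves the claim about $\Sigma$. By
Bernstein's inequality, each real coordinate of $w$ is at most $n^{0.004}$ in
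modulus w.o.p. Hence both $w$ and $N(0,\Sigma)$ lie in the ball of radius
$n^{0.01}$ w.o.p. It suffices to compare their densities on this ball.

Let $|y|\le n^{0.01}$ and $u=\Sigma^{-1}y$. Fourier inversion for the tilted
law expresses the density of $w$ at $y$ as
\[
 (2\pi)^{-\beta k}\int F(\theta)\dd\theta,\qquad
 F(\theta)=e^{-(u+\ii\theta)\cdot y}\,\E e^{(u+\ii\theta)\cdot w},
\]
where $(u+\ii\theta)\cdot w$ means $u\cdot w+\ii(\theta\cdot w)$. Suppose that
$|\theta|\le n^{0.02}$. Each term $(u+\ii\theta)\cdot(\xi_iU^*e_i)$ is
centered and $O(n^{-0.37})$, and their absolute second moments sum to
$O(n^{0.04})$. Taylor expansion of the logarithmic moment generating functions
gives
\begin{equation}\label{eq:F-small}
 F(\theta)=\big(1+O(n^{-0.33})\big)
 \exp\big(-\tfrac12y\cdot\Sigma^{-1}y-\tfrac12\theta\cdot\Sigma\theta\big).
\end{equation}

For general $\theta$, the ratio $|F(\theta)|/F(0)$ is the modulus of the
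characteristic function of $w$ under the tilt $e^{u\cdot w}$. The tilt
multiplies the law of each $\xi_i$ by $1+o(1)$, so \eqref{eq:char} applies
with $p=\frac14$. Thus
\[
 |F(\theta)|\le F(0)\exp\Big(-\frac{\tau^2|\theta|^2}2
 -\frac18\sum_{i\in\Lambda}\psi((U\theta)_i)\Big).
\]
For $n^{0.02}\le|\theta|\le n^B$, conditions \eqref{eq:R1}, \eqref{eq:R2}, and
\eqref{eq:few-large} bound the last sum below by
\[
 \min(c_0|\theta|^2,n^{0.9})-2n^{0.8}\min(1,Cn^{-0.98}|\theta|^2)\ge cn^{0.04}.
\]
This region has volume $\exp(O(n^{0.01}\log n))$. The integral of
$e^{-\tau^2|\theta|^2/2}$ over $|\theta|>n^B$ is at most
$e^{-n^2/4}(4\pi/\tau^2)^{\beta k/2}$. Consequently
\[
 \int_{|\theta|>n^{0.02}}|F(\theta)|\dd\theta\le F(0)e^{-cn^{0.04}}.
\]
The integral of $e^{-\theta\cdot\Sigma\theta/2}$ over the whole space is at
least one, and its part over $|\theta|>n^{0.02}$ is at most $e^{-cn^{0.04}}$.
Integrating \eqref{eq:F-small} now gives the comparison of densities.
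\end{proof}

\subsection{Conditional laws and occurrences}

\begin{prop}[Conditional comparison]\label{prop:conditional}
Fix $\eps,A>0$. For large $n$, outside an $\mathcal F_{n-q}$-measurable event
of probability $n^{-A}$, the conditional law of $\rho(X)$ given
$\mathcal F_{n-q}$ is $(\eps,n^{-A})$-close to the law of $\Theta_d/d$.
\end{prop}

\begin{proof}
It suffices to prove this with $C\eps$ in place of $\eps$, for small $\eps$
and an absolute constant $C$. Take $B=A+5$. Condition on $\mathcal F_{n-q}$,
on the event that $V$ is $B$-regular. Add to the columns of $Y$ independent
copies of $\tau g$, and call the result $Y^\tau$.

For the $j$th column, let $\mu_j=U^*\zeta_j$ and $\Sigma_j$ be the conditional
mean and covariance in Lemma~\ref{lem:local}. Put $\Sigma_j=I/\beta$ if
\eqref{eq:few-large} fails for that column. These pairs are independent, and
$\E|\mu_j|^2=k\E|\zeta|^2=o(k)$. Let $Y^G$ have conditionally independent
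columns $N(\mu_j,\Sigma_j)$. Replace the columns of $Y^\tau$ one at a time by
Lemma~\ref{lem:local}. Since $(1+O(n^{-0.3}))^q=1+o(1)$, the laws of
$s(Y^\tau)$ and $s(Y^G)$ are $(\eps,n^{-A-2})$-close.

Proposition~\ref{prop:shift} applies to $Y^G$. Corollary~\ref{cor:gaussian}
applies to $G_{k,q}$ and $G_{k-r,q-r}$ with the same $d$, because
$d\le q^{1/2}$. Also $\sqrt{q/(q-r)}\le e^\eps$. By \eqref{eq:tails-close},
the law of $2\sqrt q\,s(Y^\tau)$ is $(C\eps,Cn^{-A-2})$-close to that of
$\Theta_d$.

Proposition~\ref{prop:tails}(a) gives $\Prob(\Theta_d\le t)\le Ct$ for all $d$
and $t$. Hence $2\sqrt q\,s(Y^\tau)\ge n^{-A-2}$ outside probability
$Cn^{-A-2}$. On the other hand, $2\sqrt q\,\|Y^\tau-Y\|\le n^{2-B}=n^{-A-3}$
w.o.p. We may therefore replace $Y^\tau$ by $Y$.

Finally, $d\rho(X)=(1+o(1))\,2\sqrt n\,s(X)$. By
Proposition~\ref{prop:block}(b) with $\alpha=\gamma/2$, this equals
$(1+o(1))\,2\sqrt q\,s(Y)$ outside an event of probability $n^{-2A-4}$. By
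Markov's inequality, the conditional probability of that event is at most
$n^{-A-2}$, except on a set of histories of probability $n^{-A-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
If $d\le n^{1/200}$, integrate Proposition~\ref{prop:conditional} with
$\gamma=1/100$, once for $X^{m,n}$ and once for $G_{m,n}$. If $d>n^{1/200}$,
Proposition~\ref{prop:block}(a) places both $\rho(X^{m,n})$ and
$\rho(G_{m,n})$ in $[e^{-\eps/2},e^{\eps/2}]$ w.o.p.
\end{proof}

\begin{cor}[Infinitely many occurrences]\label{cor:occurrence}
Fix $\eps,\delta>0$. Let $\mathcal T$ be a set of integers that contains all
integers of $[N/2,N]$ for infinitely many $N$. Let $I_n$ be closed intervals.
Suppose that, for all large $n\in\mathcal T$,
\[
 d_n\le(\log n)^2,\qquad \Prob(\Theta_{d_n}/d_n\in I_n)\ge n^{-1+\delta}.
\]
Then almost surely $\rho_n\in I_n^\eps$ for infinitely many $n$.
\end{cor}

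\begin{proof}
Put $\gamma=\min(\delta/3,1/100)$ and $n_j=\lceil j^{1/(1-2\gamma)}\rceil$.
Let $\mathcal G_j=\mathcal F_{n_j-\lceil n_j^\gamma\rceil}$. Let
$E_j=\{\rho_{n_j}\in I_{n_j}^\eps\}$ if $n_j\in\mathcal T$, and
$E_j=\varnothing$ otherwise. Since $n_{j+1}-n_j\asymp n_j^{2\gamma}$, we have
$E_j\in\mathcal G_{j+1}$ for large $j$. The exceptional histories in
Proposition~\ref{prop:conditional}, with $A=2$, have summable probabilities.
Almost surely, therefore, $\Prob(E_j\mid\mathcal G_j)\ge cn_j^{-1+\delta}$ for
all large $j$ with $n_j\in\mathcal T$. An interval $[N/2,N]$ contains at least
$cN^{1-2\gamma}$ of the $n_j$. Each such interval in $\mathcal T$ contributes
at least $cN^{\delta-2\gamma}$ to the sum of the conditional probabilities.
L\'evy's lemma applies.
\end{proof}

\section{Tail estimates for the hard-edge law}\label{sec:tails}

We need the tails of $\Theta_d$ when $d$ grows together with the threshold.
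For fixed $d$, a much more precise upper tail is proved in \cite{RRZ11}. For
$\beta=2$, the functions $J$ and $K$ correspond to the large deviation rates
of the Poissonized longest increasing subsequence \cite{Sep98}, through the
identity described in \cite{BF03}. We give direct proofs for both values of
$\beta$.

\begin{prop}[Hard-edge tails]\label{prop:tails}
\leavevmode
\begin{enumerate}
\item[(a)] For all $d\ge1$ and $u>0$, $\Prob(\Theta_d\le ud)\le(Cu)^{\beta d}$.
If $u\le1$, then $\Prob(\Theta_d\le ud)\ge(cu)^{\beta d}$. The law of each
$\Theta_d$ charges every open subinterval of $(0,\infty)$.
\item[(b)] For fixed $u\in(0,1)$, as $d\to\infty$,
\[
 \log\Prob(\Theta_d\le ud)=-\beta dJ(u)+o(d).
\]
\item[(c)] As $y\to\infty$, uniformly in $1\le d\le y$,
\[
 \log\Prob(\Theta_d>y)=-\beta d^2K(y/d)+o(y^2).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use \eqref{eq:diffusion}--\eqref{eq:survival}. For a deterministic
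$h\in L^2(0,\infty)$, write $\widetilde W_t=W_t-\int_0^th$ and
$\widetilde Z=Z-\varsigma\widetilde W$. Until explosion,
\begin{equation}\label{eq:ode}
 \widetilde Z_t'=\nu+\varsigma h_t-r_t\cosh(\widetilde Z_t+\varsigma\widetilde W_t).
\end{equation}
For a symmetric set $\mathcal S$ of paths, the Cameron--Martin formula and
Jensen's inequality give
\begin{equation}\label{eq:CM}
 \Prob(\widetilde W\in\mathcal S)\ge e^{-\|h\|_2^2/2}\,\Prob(W\in\mathcal S).
\end{equation}

\step{Step 1. Proof of (c).}
Passing to a subsequence, assume that $d/y\to\vartheta\in[0,1]$. A change of
variables gives
\[
 \frac{\beta d^2K(y/d)}{y^2}\longrightarrow
 \mathcal I:=\frac\beta8\int_0^\infty(e^{-t/2}-\vartheta)_+^2\dd t.
\]
Let $f\in C_c^\infty(0,\infty)$. If $Z$ does not explode, integration by parts
and $\cosh z\ge1+z^2/2$ give
\begin{align*}
 \varsigma\int f^2\dd W
 &=\int\big(f^2(r\cosh Z-\nu)-2ff'Z\big)\dd t\\
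 &\ge\int\Big(f^2(r-\nu)-\frac{2f'^2}r\Big)\dd t
 =y\int f^2(e^{-t/2}-\vartheta)\dd t+o(y).
\end{align*}
The left side is centered Gaussian with variance $\frac4\beta\int f^4$. Let
$y\to\infty$, and then let $f^2$ tend to $(e^{-t/2}-\vartheta)_+$ in
$L^1\cap L^2$. This gives the upper bound $-\mathcal Iy^2+o(y^2)$, which is
trivial if $\vartheta=1$.

For the lower bound fix $\eta>0$, and put
\[
 \varsigma h_t=\big((1+\eta)r_t-\nu\big)_+,\qquad
 g_t=\arccosh\max(1+\eta,\nu/r_t).
\]
Then $\nu+\varsigma h=r\cosh g$. Suppose that $|\varsigma\widetilde W_t|<g_t$
for all $t$. By \eqref{eq:ode}, $\widetilde Z'>0$ whenever $\widetilde Z=0$.
Hence $\widetilde Z$ stays positive and $Z$ does not explode. We have
$g_t\ge\max(\arccosh(1+\eta),\,t/2-\log2y)$. Confine $W$ to a fixed strip
until time $2\log2y$, and to a linearly widening region afterwards. This shows
that $\Prob(|\varsigma W_t|<g_t\text{ for all }t)\ge y^{-C}$, with $C$
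depending on $\eta$. Finally,
\[
 \frac{\|h\|_2^2}{2y^2}\longrightarrow
 \frac\beta8\int_0^\infty\big((1+\eta)e^{-t/2}-\vartheta\big)_+^2\dd t.
\]
Use \eqref{eq:CM} and let $\eta\to0$.

\step{Step 2. The upper bound in (b).}
Let $y=ud$, fix $0<\eta<1-u$, and put $\mu=(1-\eta)d$. Define
\[
 H(t,z)=\frac\beta2\int_{-\infty}^z(\mu-r_t\cosh w)_+\dd w,\qquad F=e^{-H}.
\]
Then $F(t,-\infty)=1$, $H(t,\infty)=\beta\mu J(r_t/\mu)$, and
$\partial_tH\ge0$. The function $F$ is $C^1$ with a locally Lipschitz
$z$-derivative, so It\^o's formula applies to it. Let
\[
 \mathcal L=\partial_t+\frac2\beta\partial_z^2+(\nu-r_t\cosh z)\partial_z.
\]
Where $r_t\cosh z>\mu$ we have $\mathcal LF\le0$. Where $r_t\cosh z<\mu$, for
large $d$,
\[
 \frac{\mathcal LF}F=-\partial_tH-(\nu-\mu)\partial_zH+r_t\sinh z
 \le d\,\ind_{\{z>0\}}-\frac{\eta d}2\,\partial_zH.
\]
This can be positive only if $z>0$ and $\partial_zH\le2/\eta$. In that case
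$r_t\cosh z\ge\mu-4/\eta$, so $r_t\cosh(z+1)>\mu$ for large $d$. It follows
that $H(t,z)\ge H(t,\infty)-2/\eta$. Thus
$\mathcal LF\le Cd\,e^{-H(t,\infty)}$ almost everywhere, and It\^o's formula
bounds the explosion probability by
\[
 e^{-H(0,\infty)}+Cd\int_0^\infty e^{-H(t,\infty)}\dd t.
\]
Since $J'(v)=-\sqrt{1-v^2}/v$, we have $J(r_t/\mu)\ge J(y/\mu)+ct$. The
probability is therefore at most $C\exp(-\beta\mu J(y/\mu))$. Let $d\to\infty$
and then $\eta\to0$.

\step{Step 3. The lower bound in (b).}
Fix a small $\eta>0$, and put $y'=e^{-2\eta}ud$ and
$\phi(z)=\nu-y'\cosh z$. Let $\varphi$ solve
\[
 \varphi'=-|\phi(\varphi)|-\eta d,\qquad \varphi_\eta=+\infty.
\]
It reaches $-\infty$ at a time $t_*=\eta+O(1/d)$, and $t_*<2\eta$ for large
$d$. Put $\varsigma h=-2\phi(\varphi)_+-2\eta d$ on $[\eta,t_*]$, and $h=0$
elsewhere. Suppose that $|\varsigma\widetilde W|\le\eta$ on $[0,2\eta]$. On
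this interval $r_t\ge e^{-\eta}y$, and $\cosh(z+w)\ge e^{-|w|}\cosh z$ for all
$z,w$. By \eqref{eq:ode}, $\widetilde Z'\le\phi(\widetilde Z)+\varsigma h$. At
a time when $\widetilde Z=\varphi$, this is $-|\phi(\varphi)|-2\eta d<\varphi'$.
Hence $\widetilde Z$ stays below $\varphi$ and explodes by time $t_*$.

The condition on $\widetilde W$ has probability at least
$c\,e^{-\|h\|_2^2/2}$ by \eqref{eq:CM}, where $c$ depends only on $\eta$.
Changing variables from $t$ to $\varphi_t$,
\[
 \frac{\|h\|_2^2}2
 =\frac\beta2\int_\R\frac{(\phi(z)_++\eta d)^2}{|\phi(z)|+\eta d}\dd z
 =\frac\beta2\int_\R\phi(z)_+\dd z+O(\eta d)
 =\beta dJ(u)+O(\eta d+1),
\]
with constants depending only on $u$. Let $d\to\infty$ and then $\eta\to0$.

\step{Step 4. Proof of (a).}
The squared singular values of $G_{n+d-1,n}$ have joint density proportional
to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\prod_i\lambda_i^{\beta d/2-1}e^{-\beta\lambda_i/2}$. Hence the smallest one
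has density
\begin{equation}\label{eq:density}
 c_{n,d}\,t^{\beta d/2-1}e^{-\beta t/2}\,
 \E\prod_{i=1}^{n-1}(1-t/\lambda_i')_+^\beta,
\end{equation}
where the $\lambda_i'$ are the squared singular values of $G_{n+d,n-1}$. The
Laguerre form of Selberg's integral gives
\[
 c_{n,d}=\Big(\frac\beta2\Big)^{\beta d/2}
 \frac{\Gamma(\beta/2)\,\Gamma(\beta(n+d)/2)}
 {\Gamma(\beta n/2)\,\Gamma(\beta d/2)\,\Gamma(\beta(d+1)/2)}.
\]
Put $t_0=u^2d^2/(4n)$. By Stirling's formula,
\[
 \lim_{n\to\infty}\int_0^{t_0}c_{n,d}\,t^{\beta d/2-1}e^{-\beta t/2}\dd t
 =u^{\beta d}e^{O(d)}.
\]
The product in \eqref{eq:density} is at most one. This proves the upper bound,
and also shows that $\Theta_d$ has no atoms.

For $t\le t_0$, the product is at least $\exp(-2\beta t_0\sum_i1/\lambda_i')$
on the event $\{\min_i\lambda_i'\ge2t_0\}$. The mean of an inverse Wishart
matrix gives
\[
 \E\sum_i\frac1{\lambda_i'}=\frac{n-1}{d+2-2/\beta}\le\frac nd.
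\]
Suppose that $u$ is less than a small absolute constant. By the upper bound
for $\Theta_{d+2}$ and Markov's inequality, for large $n$ the event
$\{\min_i\lambda_i'\ge2t_0,\ \sum_i1/\lambda_i'\le4n/d\}$ has probability at
least $\frac12$. The expectation in \eqref{eq:density} is then at least
$\frac12e^{-2\beta d}$. This gives the lower bound for small $u$, and
monotonicity extends it to $u\le1$.

Finally, fix $d$ and an arbitrary $u$. By (c), the probability of
$\{\min_i\lambda_i'\ge2t_0\}$ stays bounded below as $n\to\infty$. The same
argument, with a larger constant in Markov's inequality, bounds the
expectation in \eqref{eq:density} below on $[0,t_0]$. This proves the
assertion about the support.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Fix $\eps\in(0,\frac12)$. For large $n$ and all $m\ge n$, with $d=m-n+1$,
Propositions~\ref{prop:conditional} and \ref{prop:block}(a) give
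\begin{equation}\label{eq:upper}
 \begin{aligned}
 \Prob(\rho(X^{m,n})\in I)&\le2\,\Prob(\Theta_d/d\in I^\eps)+n^{-4}
 &&\text{if }d\le n^{1/200},\\
 \Prob(|\rho(X^{m,n})-1|>\eps)&\le n^{-4}&&\text{if }d>n^{1/200},
 \end{aligned}
\end{equation}
for every closed interval $I$. These bounds exclude values beyond the
endpoints, and Corollary~\ref{cor:occurrence} produces the values between
them. All parameters below may be restricted to countable dense sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Exclusion in (a).}
Let $0<u<u_a$. Then $a>0$ and $d_n\to\infty$. Choose $\eps$ with
$e^\eps u<u_a$ and $\eps<1-u$. Proposition~\ref{prop:tails}(b) and
\eqref{eq:upper} give $\Prob(\rho_n\le u)\le n^{-1-\delta}$ for some
$\delta>0$ and all large $n$. Similarly, if $v_b<v<\infty$, then $b>0$, and
Proposition~\ref{prop:tails}(c) gives $\Prob(\rho_n\ge v)\le n^{-1-\delta}$.
By Borel--Cantelli, the cluster set lies in $[u_a,v_b]$. It is nonempty, so
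this proves (a) when $a=\infty$.

\step{Step 2. Occurrence in (a).}
Let $a<\infty$. For $u_a<z<z'<1$, there is $c>0$ such that
\[
 \Prob(z\le\Theta_d/d\le z')\ge c\,e^{-\beta dJ(z)}\qquad(d\ge1).
\]
For large $d$ this follows from Proposition~\ref{prop:tails}(b) and
$J(z')<J(z)$. For the other values of $d$ it follows from the support
statement in Proposition~\ref{prop:tails}(a). Since $\beta aJ(z)<1$, at
$d=d_n$ the right side is at least $n^{-1+\delta}$ for some $\delta>0$ and all
large $n$. Corollary~\ref{cor:occurrence} shows that $[z,z']^\eps$ contains a
cluster point for every $\eps>0$.

If $b<\infty$ and $1<z'<z<v_b$, Proposition~\ref{prop:tails}(a) and (c) give
in the same way
\[
 \Prob(z'\le\Theta_d/d\le z)\ge c\,e^{-\beta d^2K(z)},
\]
and $\beta b^2K(z)<1$. Thus $[z',z]^\eps$ also contains a cluster point. The
cluster set is closed and dense in $[u_a,v_b]$, which proves (a).

\step{Step 3. Proof of (b) and (c).}
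If $d_n=o(\sqrt{\log n})$, then
$\sqrt{n/\log n}\,s_n=(1+o(1))d_n\rho_n/(2\sqrt{\log n})$. For fixed $z>0$,
Proposition~\ref{prop:tails}(c) gives
\[
 \Prob\big(\Theta_{d_n}>2z\sqrt{\log n}\big)=n^{-\beta z^2/2+o(1)}.
\]
For $z>\sqrt{2/\beta}$ this is summable, and \eqref{eq:upper} excludes cluster
points above $\sqrt{2/\beta}$. For $0<z'<z<\sqrt{2/\beta}$, the variable
$\Theta_{d_n}/(2\sqrt{\log n})$ lies in $[z',z]$ with probability at least
$n^{-\beta z^2/2}$ for large $n$. Corollary~\ref{cor:occurrence} proves (b).

If $d_n=o(\log n)$, Proposition~\ref{prop:tails}(a) gives
\[
 \Prob\big(\Theta_{d_n}/d_n\le Ln^{-z/d_n}\big)=n^{-\beta z+o(1)}
\]
for fixed $z,L>0$. Use \eqref{eq:upper} for $z>1/\beta$ and
Corollary~\ref{cor:occurrence} for $z<1/\beta$. This proves (c).

\step{Step 4. The series test.}
Let $(d_n)$ be bounded. By \eqref{eq:upper} and
Proposition~\ref{prop:tails}(a),
$\Prob(\rho_n\le t_n)\le Ct_n^{\beta d_n}+n^{-4}$. This settles the convergent
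case.

In the divergent case we reveal one column at a time. We may discard the
indices with $t_n<n^{-2}$, since they contribute a convergent series. Use the
notation of Section~\ref{sec:conditional} with $\gamma=1/100$ and $B=10$.
Write $Y=(Y',y)$, where $y$ is the last column. Then $Y'$ is
$\mathcal F_{n-1}$-measurable. It is the projected block formed by the last
$q-1$ columns of $X^{M_n,n-1}$. By Propositions~\ref{prop:block}(b) and
\ref{prop:conditional}, the variables $\sqrt q\,s(Y')$ are tight. Given
$\eta>0$, there is therefore $L\ge1$ such that
\[
 Q_n=\{V\text{ is $B$-regular},\ \sqrt q\,s(Y')\le L\}\in\mathcal F_{n-1}
\]
has probability at least $1-\eta$ for large $n$. Put
$E_n=\{\sqrt q\,s(Y)\le t_n/4\}\in\mathcal F_n$. We claim that
\begin{equation}\label{eq:last-column}
 \Prob(E_n\mid\mathcal F_{n-1})\ge c\,t_n^{\beta d_n}-n^{-2}
 \qquad\text{on }Q_n,
\end{equation}
where $c$ may depend on $L$.

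If $s(Y')=0$, then $E_n$ holds. Otherwise let $P$ project onto the
$d_n$-dimensional orthogonal complement of the range of $Y'$. Let $e$ be a
unit left singular vector of $Y'$ for the value $s(Y')$. With $Y'^+$ the
pseudoinverse, the test vector $(-Y'^+y,1)$ gives
\[
 s(Y)\le\frac{|Py|}{|Y'^+y|}\le\frac{|Py|\,s(Y')}{|\langle e,y\rangle|}.
\]
Thus $E_n$ holds if $|Py|\le t:=t_n/(4L)$ and $|\langle e,y\rangle|\ge1$.

Decompose the last column of $X^{M_n,n}$ as in Lemma~\ref{lem:local}. The
projection of $U^*\zeta$ onto the sum of $\F e$ and the range of $P$ has
second moment $(d_n+1)\E|\zeta|^2=o(1)$. With conditional probability at least
$\frac12$, it has norm at most one and \eqref{eq:few-large} holds. In that
case the Gaussian vector $y^G=N(U^*\zeta,\Sigma)$ satisfies
\[
 \Prob\big(|Py^G|\le t/2,\ 2\le|\langle e,y^G\rangle|\le3\big)\ge ct^{\beta d_n}.
\]
Indeed, its marginal on this space of bounded dimension has a density bounded
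below on the ball of radius four. Lemma~\ref{lem:local} transfers the bound to
$y+\tau g$, and $|\tau g|\le t/2$ w.o.p. This proves \eqref{eq:last-column}.

Let $F_R=\{\sum_nt_n^{\beta d_n}\ind_{Q_n}\le R\}$. For a large $n_0$,
\[
 R\ge\sum_nt_n^{\beta d_n}\Prob(Q_n\cap F_R)
 \ge\sum_{n\ge n_0}t_n^{\beta d_n}\big(\Prob(F_R)-\eta\big).
\]
The series diverges, so $\Prob(F_R)\le\eta$ for every $R$. By
\eqref{eq:last-column} and L\'evy's lemma, $E_n$ occurs infinitely often with
probability at least $1-\eta$. The events $E_n$ do not depend on $\eta$, so
this probability is one. By Proposition~\ref{prop:block}(b) and
Borel--Cantelli, almost surely $\rho_n\le3\sqrt q\,s(Y)$ for all large $n$.
This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BY}]
When $m-n\to\infty$, the normalizations $\sqrt m-\sqrt n$ and
$\sqrt m-\sqrt{n-1}$ are uniformly equivalent, so we work with $\rho$. Fix
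$\eps>0$. By \eqref{eq:upper} and Proposition~\ref{prop:tails}(b) and (c),
\[
 \Prob(|\rho(X^{m,n})-1|>\eps)\le Ce^{-c(m-n)}+2n^{-4}
\]
for large $n$. If $L$ is large, this is summable over the pairs with
$n+L\log n\le m\le n^2$. For $m>n^2$ and large $n$, Lemma~\ref{lem:projected}
with $U=I$ gives $\Prob(\rho(X^{m,n})<1-\eps)\le m^{-3}$, which is summable
over these pairs too. In the same range, $s(X^{m,n})$ is at most the norm of
the first column. By the strong law of large numbers, this norm is
$(1+o(1))\sqrt m=(1+o(1))(\sqrt m-\sqrt{n-1})$. Borel--Cantelli proves the
first assertion.

For the converse, there are $C_1$ and infinitely many $N$ with
$d_N\le C_1\log N$. By monotonicity, $d_n\le2C_1\log n$ on $[N/2,N]$. Choose
$u<1$ with $2\beta C_1J(u)<\frac12$. By Proposition~\ref{prop:tails}(a) and
(b), $\Prob(\Theta_{d_n}/d_n\le u)\ge n^{-1/2}$ for all large $n$ in these
intervals. Apply Corollary~\ref{cor:occurrence} with $I_n=[0,u]$ and
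$e^\eps u<1$.
\end{proof}

\end{document}
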